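# The exact strength of the calculus of constructions with universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the arithmetical theorems of the calculus of constructions with universes, $\mathrm{CC}_\omega$, and of Luo's extension ECC, one universe at a time. With $n$ predicative universes they are exactly those of the higher-order theory of $V_{\omega n}$, both intuitionistically and classically. Hence $\mathrm{CC}_\omega$ and ECC are equiconsistent with Zermelo set theory with arbitrarily long finite chains of Zermelo universes, so Miquel's lower bound of 2001 is exact. The upper bound comes from a model based on dependency erasure.

## 1. Introduction

The systems $\mathrm{CC}_\omega$ [6] and ECC [9] have an impredicative sort of propositions and a cumulative hierarchy of predicative universes. Inductive types aside, calculi of this kind form the core of Rocq and Lean. We ask how strong they are.

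### Previous results

*Lower bound.* Miquel [10] interpreted intuitionistic Zermelo set theory with countably many Zermelo universes in the subsystem $F\omega^2$ of $\mathrm{CC}_\omega$, and conjectured that this bound is exact. He later proved an exact result for a smaller system: the four-sorted calculus $\lambda Z$ has the strength of Zermelo set theory [11].

*Upper bound.* The standard models use inaccessible cardinals [1, 8, 9, 18]. Luo's normalisation proof [9] avoids them and places ECC below ZFC. We know of no earlier upper bound matching Miquel's lower bound.

*Related systems.* Van den Berg and Otten [3] show that a type theory with one level of universes has the arithmetical theorems of higher-order Heyting arithmetic, and ask what corresponds to more levels. Rathjen [13] determines the strength of a one-universe theory with Aczel's type of sets. Bresolin and Mamino [4] treat Lean with its axioms. Carneiro [5] shows that inductive types, large elimination of accessibility and excluded middle suffice to prove $\mathrm{Con}(\mathrm{ZF})$. None of these results determines the strength of $\mathrm{CC}_\omega$ or ECC.

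### New results

Section 2 defines three type theories $F_n\subseteq \mathrm{CC}_n\subseteq\mathrm{ECC}_n$, each with $n$ predicative universes below a top sort. Their unions are $F\omega^2$, $\mathrm{CC}_\omega$ and ECC. It also defines $H_n$, an intuitionistic theory of $V_{\omega n}$ and its finitely iterated power sets. EM denotes excluded middle.

**Theorem 1.** Let $n\ge1$.

1. $F_n$, $\mathrm{CC}_n$, $\mathrm{ECC}_n$ and $H_n$ prove the same sentences of first-order arithmetic.
2. The same holds when EM is added to all four.
3. In both cases, adding propositional extensionality and proof irrelevance to $\mathrm{ECC}_n$ gives no new arithmetical theorems.
4. Primitive recursive arithmetic (PRA) proves that all these theories are equiconsistent.

A *Zermelo universe* is a transitive set that contains $\omega$ and is closed under pairing, union and power set. Let $\mathrm{IZ}^{<\omega}$ be intuitionistic Zermelo set theory with, for each $n$, the axiom that there is an $\in$-chain of $n$ Zermelo universes. Let $\mathrm Z^{<\omega}$ be its classical version.

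**Corollary 2.**

1. $F\omega^2$, $\mathrm{CC}_\omega$, ECC and $\mathrm{IZ}^{<\omega}$ have the same arithmetical theorems. With EM they have those of $\mathrm Z^{<\omega}$. All are equiconsistent, provably in PRA.
2. $F_{n+1}$ proves the consistency of $\mathrm{ECC}_n+\mathrm{EM}$.
3. Zermelo set theory plus the existence of the hierarchy $(V_\alpha)_{\alpha<\omega^2}$ proves the consistency of $\mathrm{ECC}+\mathrm{EM}$.

The new part is the upper bound (Sections 3–5). The lower bound uses Miquel's construction; we include it in Section 6 to get the exact count of universes. We do not treat inductive types or function extensionality.

### Method

The obstacle is that $\Pi x{:}A.B$ must stay in the universe of $A$ and $B$. If every set-theoretic family $B$ is allowed, this requires Replacement.

Rothgang, Rabe and Benzmüller [14] translate dependently typed higher-order logic into simple type theory by erasing dependencies. All members of a dependent family then live in one nonempty carrier, and a partial equivalence relation recovers the genuine elements. Such families need no Replacement.

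With universes, the common carrier cannot be read off the syntax, because types can be variables or results of computations. We therefore erase each term to an untyped program, and the program of a type *computes a bound on its rank*. For $\Pi x{:}A.B$, the program evaluates $B$ once, at a dummy argument. As in [14], all carriers are inhabited, even those of false propositions, and a logical relation selects the genuine elements. A unary relation suffices here.

We also use Aczel's trace encoding [1], the graph model [15], and ideas from Luo's $\omega$-set model [9], Kreisel's modified realizability and Howard's majorizability [17].

## 2. The systems

### Type theories

Write $s_0=\mathsf{Prop}$ and $s_i=\mathsf{Type}_i$ for $i\geq1$. The letter $s$ denotes any sort, and $Q$ denotes $\Pi$ or $\Sigma$. Terms, taken up to renaming of bound variables, are
$$x\mid s_i\mid Qx{:}A.B\mid\lambda x{:}A.M\mid MN\mid\langle M,N\rangle\mid\pi_1M\mid\pi_2M .$$
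Reduction $\to$ contracts $(\lambda x{:}A.M)N$ to $M[N/x]$ and $\pi_i\langle M_1,M_2\rangle$ to $M_i$, anywhere in a term. It is Church–Rosser.

Cumulativity $\preceq$ is the least preorder containing convertibility and closed under
$$s_i\preceq s_{i+1},\qquad
\frac{B\preceq B'}{\Pi x{:}A.B\preceq\Pi x{:}A.B'},\qquad
\frac{A\preceq A'\quad B\preceq B'}{\Sigma x{:}A.B\preceq\Sigma x{:}A'.B'}.\tag{1}$$

$\mathrm{ECC}_n$ has sorts $s_0,\dots,s_{n+1}$ and the following rules.

| Rule | Premises | Conclusion |
|---|---|---|
| ax ($i\le n$) | | $\vdash s_i:s_{i+1}$ |
| var | $\Gamma\vdash A:s$ | $\Gamma,x{:}A\vdash x:A$ |
| weak | $\Gamma\vdash M:B$; $\ \Gamma\vdash A:s$ | $\Gamma,x{:}A\vdash M:B$ |
| lift ($i\le n$) | $\Gamma\vdash A:s_i$ | $\Gamma\vdash A:s_{i+1}$ |
| all | $\Gamma\vdash A:s$; $\ \Gamma,x{:}A\vdash B:s_0$ | $\Gamma\vdash\Pi x{:}A.B:s_0$ |
| form ($i\ge1$) | $\Gamma\vdash A:s_i$; $\ \Gamma,x{:}A\vdash B:s_i$ | $\Gamma\vdash Qx{:}A.B:s_i$ |
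| lam | $\Gamma\vdash\Pi x{:}A.B:s$; $\ \Gamma,x{:}A\vdash M:B$ | $\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B$ |
| app | $\Gamma\vdash M:\Pi x{:}A.B$; $\ \Gamma\vdash N:A$ | $\Gamma\vdash MN:B[N/x]$ |
| pair | $\Gamma\vdash\Sigma x{:}A.B:s$; $\ \Gamma\vdash M:A$; $\ \Gamma\vdash N:B[M/x]$ | $\Gamma\vdash\langle M,N\rangle:\Sigma x{:}A.B$ |
| proj | $\Gamma\vdash M:\Sigma x{:}A.B$ | $\Gamma\vdash\pi_1M:A$; $\ \Gamma\vdash\pi_2M:B[\pi_1M/x]$ |
| cum | $\Gamma\vdash M:A$; $\ \Gamma\vdash B:s$; $\ A\preceq B$ | $\Gamma\vdash M:B$ |

Luo annotates pairs with their types. Erasing these annotations preserves derivability, and our lower bound uses no pairs, so the difference is immaterial.

$\mathrm{CC}_n$ is the fragment without $\Sigma$-types. $F_n$ is the pure type system, without cumulativity, with the same sorts and axioms and the product rules $(s,s_0,s_0)$ and $(s_i,s_j,s_{\max(i,j)})$ for $i,j\ge1$.

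Let $\sqsubseteq$ be the least preorder closed under (1), without convertibility. Then
$$A\preceq B\quad\Longrightarrow\quad A\to^*A'\sqsubseteq B'\ {}^*\!\!\leftarrow B\ \text{ for some }A',B'.\tag{2}$$
Indeed, $\sqsubseteq$ only changes sorts at the leaves of the outer $\Pi/\Sigma$-tree of a term. So a reduction on either side of $\sqsubseteq$ can be copied on the other side. By Church–Rosser, the relation on the right of (2) is therefore transitive. It also contains convertibility and is closed under (1).

### Arithmetic

Connectives and $\exists$ have their usual impredicative definitions, and $=$ is Leibniz equality. Put $\mathsf N=\Pi X{:}s_1.\,X\to(X\to X)\to X$ and
$$0=\lambda Xzf.\,z,\qquad Sx=\lambda Xzf.\,f(xXzf),$$
$$x+y=\lambda Xzf.\,yX(xXzf)f,\qquad x\cdot y=\lambda Xzf.\,yXz(\lambda w.\,xXwf).$$
Let $\mathsf{nat}(x)$ say that $x$ satisfies every predicate that holds of $0$ and is closed under $S$. An arithmetical sentence $\varphi$ is read as the proposition $\varphi^\circ$ obtained by restricting its quantifiers to $\mathsf{nat}$.

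$F_1$ proves the Peano axioms on $\mathsf{nat}$, with induction for all predicates. The recursion equations follow by conversion and induction. To see $0\ne Sx$, take $X=\mathsf{Prop}$. For injectivity of $S$, put
$$r=x\,((X\to X)\to X)\,(\lambda u.z)\,(\lambda gh.\,h(gf)),$$
and let $px=\lambda Xzf.\,r(\lambda w.w)$ and $qx=\lambda Xzf.\,rf$. Conversion gives $p(Sx)=qx$, $q0=0$ and $q(Sx)=S(qx)$. Hence $p(Sx)=x$ on $\mathsf{nat}$.

### Set theories

$H_n$ is the intuitionistic first-order theory of $\in$ with constants $u_1,\dots,u_n,v_0,v_1,\dots$ and these axioms:

- Extensionality, and Separation for all formulas.
- Each $u_i$ is transitive and contains the power set of each of its elements.
- $\emptyset\in u_1\in\dots\in u_n=v_0$.
- $v_{k+1}=\mathcal P(v_k)$, for each numeral $k$.

The $v_k$ are transitive and increasing. Pairs, products and function sets formed from one $v_k$ exist in a later one, by Separation.

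**Lemma 3.** $H_n$ proves the existence of $\omega$, of the sequences $(V_{\omega i+k})_{k\in\omega}$ for $i<n$, and of $V_{\omega n+k}$ for each numeral $k$.

*Proof.* Start with $V_0=\emptyset$. Given a transitive $V_{\omega(i-1)}\in u_i$, let $C_i$ be the least subset of $u_i$ that contains it and is closed under $\mathcal P$. Put $V_{\omega i}=\bigcup C_i$. This is a subset of $u_i$, hence an element of $u_{i+1}$ if $i<n$.

By induction, the members of $C_i$ are transitive and include $V_{\omega(i-1)}$. They are also directed under inclusion, because $w,w'\subseteq w''$ implies $\mathcal P(w),w'\subseteq\mathcal P(w'')$. So $V_{\omega i}$ is transitive and closed under pairing, union and power set.

In particular, $\omega$ can be separated from $V_\omega$, and recursion on $\omega$ enumerates $C_i$. Finally, $V_{\omega n+k}$ is separated from $v_k$. ∎

## 3. The model

Fix numerals $n,K\ge1$ and put $m=n+K$. In Sections 3–5 we reason intuitionistically in $H_n$. Every construction takes place in one sufficiently large $v_k$.

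Terms may now contain the sorts $s_0,\dots,s_m$. The sorts $s_{n+1},\dots,s_m$ will subdivide the top sort of $\mathrm{ECC}_n$. A *level* is a number $j\in\{1,\dots,n\}$. Put
$$L_{i,k}=V_{\omega(i-1)+(n+10)+k},\qquad W=L_{n+1,3K+9},\qquad \mathrm{Val}=L_{n+1,3K+18}.$$
Here $k\in\omega$ is arbitrary for $1\le i\le n$, and $k\le3K+18$ for $i=n+1$. Elements of Val are called *values*.

Pairs are Kuratowski pairs. Their projections are made total by $\mathrm{fst}(p)=\bigcup\{a:\exists c\ p=\langle a,c\rangle\}$, and likewise for snd.

### Erasure

Let $D=\mathcal P(\omega)$. Code each pair $(\alpha,t)$, with $\alpha\subseteq\omega$ finite and $t\in\omega$, injectively by a number. For $d,e\in D$ and $h:D\to D$, put
$$d\cdot e=\{t:\exists\alpha\subseteq e\ \ (\alpha,t)\in d\},\qquad \Lambda h=\{(\alpha,t):t\in h(\alpha)\}.$$
Then $\emptyset\cdot e=\emptyset$. Also $\Lambda h\cdot e=h(e)$ if $h$ is *continuous*, meaning that $h(e)$ is always the union of the $h(\alpha)$ over finite $\alpha\subseteq e$.

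Put $[d,e]=\{2t:t\in d\}\cup\{2t+1:t\in e\}$, with the evident projections $d_{(1)},d_{(2)}$. For an assignment $\delta$ of elements of $D$ to variables, define
$$\begin{aligned}
&\|x\|\delta=\delta(x),\qquad \|s\|\delta=\emptyset,\qquad \|MN\|\delta=\|M\|\delta\cdot\|N\|\delta,\\
&\|\lambda x{:}A.M\|\delta=\Lambda\big(e\mapsto\|M\|\delta[x{:=}e]\big),\\
&\|\langle M,N\rangle\|\delta=[\|M\|\delta,\|N\|\delta],\qquad \|\pi_iM\|\delta=(\|M\|\delta)_{(i)},\\
&\|Qx{:}A.B\|\delta=\big\{t+3:\ t\in\{0\}\cup\|A\|\delta\cup\|B\|\delta[x{:=}\emptyset]\big\}.
\end{aligned}$$
By induction, $\|M\|$ is continuous in each variable. The last clause erases the dependency of $B$ on $x$.

### Types

A *pretype* $T$ consists of:

- a *carrier* $|T|\subseteq W$ and a subset $T^+\subseteq|T|$ of *genuine* elements;
- a *point* $o_T\subseteq W$ and a *support* $S_T\subseteq\omega$;
- for each level $j$, a relation $d\Vdash_j a:T$ between $d\in D$ and $a\in|T|$.

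We require that this relation depends on $d$ only through $d\cap S_T$, and that every $a\in|T|$ has a realizer $d$ at every level.

A *type* is a pretype such that $\emptyset\Vdash_j o_T:T$ for all $j$. In particular, its carrier is inhabited. It is *$j$-small* if $\emptyset\Vdash_j a:T$ for all $a\in|T|$.

We identify a pretype with its code $\langle\langle S_T,R\rangle,\langle T^+,o_T\rangle\rangle$, where
$$R=\{\langle j,\langle d,a\rangle\rangle: d\subseteq S_T,\ d\Vdash_j a:T\}.$$

The notation extends to an arbitrary value $T$. Extract four components $S,R,G,o$ using fst and snd, and put $S_T=S\cap\omega$ and $o_T=o$. Let $|T|$ consist of those $a\in W$ such that for every $j$ there is $d$ with $\langle j,\langle d\cap S_T,a\rangle\rangle\in R$. This membership condition defines $\Vdash_j$ on $|T|$. Put $T^+=G\cap|T|$. On codes of pretypes, this recovers the original data.

Write $T\le T'$ if $|T|\subseteq|T'|$, $T^+\subseteq T'^+$, and $d\Vdash_j a:T$ always implies $d\Vdash_j a:T'$.

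For $p\subseteq\{\emptyset\}$, let $\mathrm{prop}(p)$ be the type with carrier $\{\emptyset\}$, genuine part $p$, point $\emptyset$ and empty support. Every $d$ realizes its element at every level. The only purpose of supports is to give these types canonical codes of finite rank.

### Universes

Define sets of types $U_0\subseteq\dots\subseteq U_m$ as follows.

- $U_0$ consists of the types $\mathrm{prop}(p)$.
- For $1\le i\le n$, $U_i$ consists of the types that are $j$-small for all levels $j\ge i$ and whose carrier is included in some $L_{i,k}$.
- For $1\le r\le K$, $U_{n+r}$ consists of the types whose carrier is included in $L_{n+1,3r}$.

If $|T|,o_T\subseteq V_\alpha$ with $\alpha>\omega$, then $R\in V_{\alpha+5}$, so $T\in V_{\alpha+9}$. For $\mathrm{prop}(p)$ the same count works with $\alpha=n+1$. Thus every pretype is a value, and
$$U_i\subseteq L_{i+1,0}\quad(0\le i\le n),\qquad U_m\subseteq W.\tag{3}$$

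Let $\mathbf U_i$ have carrier $U_i$, all elements genuine, point $\mathrm{prop}(\emptyset)$ and support $\omega$. Define $d\Vdash_j T:\mathbf U_i$ to mean:

> $d$ has an upper bound in $\omega$; and, if $j=i$, then $|T|\subseteq L_{i,k}$ for every upper bound $k$ of $d$.

Every $T\in U_i$ is realized by some $\{k\}$, and the point is realized by $\emptyset$. So $\mathbf U_i$ is a type.

### Products and sums

For a value $T$ and a function $g:|T|\to\mathrm{Val}$, put
$$\mathrm{lam}(g)=\{\langle a,y\rangle:a\in|T|,\ y\in g(a)\}\cap W,\qquad f@a=\{y:\langle a,y\rangle\in f\}.$$
Restrictions to $W$ serve only to give values to ill-typed terms. Now let $F:|T|\to\mathrm{Val}$.

**The pretype $\Pi(T,F)$.** Say that $d$ *tracks $f$ at level $j$* if
$$e\Vdash_j a:T\quad\text{implies}\quad d\cdot e\Vdash_j f@a:F(a).$$
The carrier consists of those $f\in W$ that are sets of pairs with first components in $|T|$ and are tracked at every level. The realizers of $f$ are its trackers. It is genuine if $f@a\in F(a)^+$ for all $a\in T^+$. The point is $\mathrm{lam}(a\mapsto o_{F(a)})$. The support is
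$$S=\{(\alpha,t):t\in S_{F(a)}\text{ for some }a\in|T|\}.$$
This is a support because $(d\cap S)\cdot e$ and $d\cdot e$ agree on every $S_{F(a)}$.

**The pretype $\Sigma(T,F)$.** The carrier consists of the pairs $\langle a,c\rangle\in W$ with $a\in|T|$ and $c\in|F(a)|$. Such a pair is genuine if both components are. It is realized by $d$ at level $j$ if $d_{(1)}\Vdash_j a:T$ and $d_{(2)}\Vdash_j c:F(a)$. The support is $\omega$. The point is
$$W\cap\bigcup\{\langle a,o_{F(a)}\rangle:a\in|T|\cap\{o_T\}\}.$$
If $T$ is a type, this is $W\cap\langle o_T,o_{F(o_T)}\rangle$.

**Lemma 4.**

(a) $\mathbf U_i\le\mathbf U_{i+1}$ for $i<m$. For $i\le n$ and all $j$, we have $\emptyset\Vdash_j\mathbf U_i:\mathbf U_{i+1}$.

(b) If every $F(a)$ is in $U_0$, then $\Pi(T,F)=\mathrm{prop}(p)$, where $\emptyset\in p$ if and only if $\emptyset\in F(a)^+$ for all $a\in T^+$.

(c) Let $T$ and all $F(a)$ be types with carriers included in $L_{i,k}$, where $k\le3K$ if $i=n+1$. Then the restrictions to $W$ have no effect on $\langle a,c\rangle$ for $a\in|T|$ and $c\in|F(a)|$, or on $\mathrm{lam}(g)$ when each $g(a)$ is in $|F(a)|$. Moreover, $Q(T,F)$ is a type with carrier included in $L_{i,k+3}$. It is $j$-small if $T$ and all $F(a)$ are.

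(d) Suppose $F(a)\le F'(a)$ for all $a\in|T|$. Then $\Pi(T,F)\le\Pi(T,F')$. If $T\le T'$ and $F'$ is defined on $|T'|$, then $\Sigma(T,F)\le\Sigma(T',F')$.

*Proof.* (a) Passing to $\mathbf U_{i+1}$ adds a condition only at level $i+1\le n$. It holds because every member of $U_i$ has carrier included in $L_{i+1,0}$. The type $\mathbf U_i$ is $j$-small for all $j\ne i$, so the second claim follows from (3).

(b) Any $f$ in the carrier has $f@a=\emptyset$ for all $a\in|T|$, so $f=\emptyset$. Every $d$ tracks $\emptyset$. The support and the point are empty.

(c) Since $L_{i,k}$ is transitive, the pairs in question belong to $L_{i,k+2}$, and sets of them belong to $L_{i,k+3}$. So all are both elements and subsets of $W$. The claims about the point and smallness follow from $\emptyset\cdot e=\emptyset_{(1)}=\emptyset_{(2)}=\emptyset$.

(d) This is immediate from the definitions. ∎

### Interpretation

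Let $\rho$ be a finite assignment of values to variables, covering the free variables of the term. Define
$$\begin{aligned}
&[\![x]\!]\rho=\rho(x),\qquad[\![s_i]\!]\rho=\mathbf U_i,\qquad[\![MN]\!]\rho=[\![M]\!]\rho\,@\,[\![N]\!]\rho,\\
&[\![Qx{:}A.B]\!]\rho=Q\big([\![A]\!]\rho,\ a\mapsto[\![B]\!]\rho[x{:=}a]\big),\\
&[\![\lambda x{:}A.M]\!]\rho=\mathrm{lam}\big(a\mapsto[\![M]\!]\rho[x{:=}a]\big),\\
&[\![\langle M,N\rangle]\!]\rho=\langle[\![M]\!]\rho,[\![N]\!]\rho\rangle\cap W,
\end{aligned}$$
where $a$ ranges over $|[\![A]\!]\rho|$. Interpret $\pi_1,\pi_2$ by fst and snd.

Every term has a value, depending only on the values of its free variables. For a substitution $\theta$, put $\rho_\theta(x)=[\![\theta x]\!]\rho$. Induction on $M$ gives
$$[\![M\theta]\!]\rho=[\![M]\!]\rho_\theta.\tag{4}$$

## 4. Safe conversion

Untyped $\beta$-reduction need not preserve values. This is a known difficulty for proof-irrelevant models [12], which Lee and Werner [8] avoid by using judgmental equality. We keep untyped conversion, and we cannot appeal to normalisation, which would presuppose consistency. Instead we restrict reduction by a semantic condition. This is a semantic analogue of the typed parallel reductions of [2, 16].

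A *context* is now any list of declarations $x{:}A$ of distinct variables, with the free variables of each $A$ declared earlier. Terms considered in $\Gamma$ have their free variables declared in $\Gamma$.

Write $\rho\models\Gamma$ if $\rho(x)\in|[\![A]\!]\rho|$ for every $x{:}A$ in $\Gamma$. A substitution $\theta:\Delta\to\Gamma$ assigns terms in $\Delta$ to the variables of $\Gamma$. It is *valid* if $\rho\models\Delta$ implies $\rho_\theta\models\Gamma$. By (4), a valid $\theta$ extends to a valid substitution $(\Delta,x{:}A\theta)\to(\Gamma,x{:}A)$.

A redex is *safe in $\Gamma$* if, for every $\rho\models\Gamma$:

- it has the same value as its contractum; and
- if it is $(\lambda x{:}A.M)N$, then $[\![N]\!]\rho\in|[\![A]\!]\rho|$.

Define parallel reduction $\Rightarrow_\Gamma$ inductively. It is reflexive and compatible with all term formers, where the body of a binder $x{:}A$ is reduced in $\Gamma,x{:}A$. For redexes safe in $\Gamma$, it also has the rules
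$$\frac{M\Rightarrow_{\Gamma,x:A}M'\qquad N\Rightarrow_\Gamma N'}{(\lambda x{:}A.M)N\Rightarrow_\Gamma M'[N'/x]},\qquad
\frac{M_i\Rightarrow_\Gamma M'}{\pi_i\langle M_1,M_2\rangle\Rightarrow_\Gamma M'}.$$

**Lemma 5.**

(a) If $M\Rightarrow_\Gamma M'$ and $\rho\models\Gamma$, then $[\![M]\!]\rho=[\![M']\!]\rho$.

(b) Let $\theta:\Delta\to\Gamma$ be valid, with $\theta x\Rightarrow_\Delta\theta'x$ for all $x$. If $M\Rightarrow_\Gamma M'$, then $M\theta\Rightarrow_\Delta M'\theta'$.

(c) $\Rightarrow_\Gamma$ has the diamond property.

*Proof.* (a) Induct on the reduction. The value of a binder uses its body only at assignments satisfying $\Gamma,x{:}A$. For the $\beta$-rule, put $a=[\![N]\!]\rho=[\![N']\!]\rho$. By safety, the redex has value $[\![M]\!]\rho[x{:=}a]$, and $\rho[x{:=}a]\models\Gamma,x{:}A$. Apply the induction hypothesis and (4). The projection rule is immediate.

(b) By (4), valid substitutions preserve safety. Induction on the reduction gives the case $\theta=\theta'$, which includes weakening. A second induction, using weakening under binders, gives the general case.

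(c) Two facts follow from (a).

- If $A\Rightarrow_\Gamma A'$, then $\Gamma,x{:}A$ and $\Gamma,x{:}A'$ have the same satisfying assignments, hence the same reductions.
- Reducing the constituents $A,M,N$ or $M_1,M_2$ of a safe redex leaves it safe. The values of the redex, the contractum, the argument and the domain are all unchanged.

Now induct on the term, for all contexts at once. If both reductions use compatibility, join the subterms, using the first fact under binders.

Otherwise suppose the term is $(\lambda x{:}A.M)N$. Let $M_1,N_1$ and $M_2,N_2$ be the respective reducts of $M,N$. By induction they have common reducts $M_3,N_3$. A contracted reduct $M_l[N_l/x]$ reduces to $M_3[N_3/x]$ by (b), since safety and (a) make $[N_l/x]$ valid. An uncontracted reduct is still safe, so it also reduces to $M_3[N_3/x]$.

For a projection redex, both reducts likewise reduce to a common reduct of the selected component. ∎

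Let $\simeq_\Gamma$ be the equivalence relation generated by $\Rightarrow_\Gamma$. By Lemma 5(c), equivalent terms have a common reduct. So a sort, a $\Pi$-term and a $\Sigma$-term are pairwise inequivalent, and
$$Qx{:}A.B\simeq_\Gamma Qx{:}A'.B'\quad\Longrightarrow\quad A\simeq_\Gamma A'\ \text{ and }\ B\simeq_{\Gamma,x:A}B'.\tag{5}$$

Let $\preceq_\Gamma$ be the least family of preorders containing $\simeq_\Gamma$ and closed under (1), with the premise $B\preceq B'$ taken in $\Gamma,x{:}A$.

**Lemma 6.**

(a) If $A\preceq_\Gamma B$ and $\rho\models\Gamma$, then $[\![A]\!]\rho\le[\![B]\!]\rho$.

(b) Valid substitutions preserve $\simeq$ and $\preceq$.

(c) If $Qx{:}A.B\preceq_\Gamma Qx{:}A'.B'$, then $A\preceq_\Gamma A'$ and $B\preceq_{\Gamma,x:A}B'$. If $Q=\Pi$, then also $A\simeq_\Gamma A'$.

*Proof.* Parts (a) and (b) follow by induction from Lemmas 4(a,d) and 5(a,b). They imply *narrowing*: if $A\preceq_\Gamma A'$, the identity $(\Gamma,x{:}A)\to(\Gamma,x{:}A')$ is valid, so relations in the latter context also hold in the former.

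For (c), we prove the following by induction on $C\preceq_\Gamma C'$: if $C\simeq_\Gamma Qx{:}A.B$, then $C'\simeq_\Gamma Qx{:}A''.B''$ for some $A'',B''$ related to $A,B$ as in (c).

The case of $\simeq_\Gamma$ is trivial. The sort rule and the rule for the other former cannot occur. The rule for $Q$ is handled by (5), and transitivity by narrowing. A final use of (5) and narrowing gives (c). ∎

## 5. The upper bound

Define an auxiliary system $\vdash^*$, over arbitrary contexts, with these rules:

- $\Gamma\vdash^*x:A$ for $x{:}A$ in $\Gamma$, and $\Gamma\vdash^*s_i:s_{i+1}$ for $i\le n$.
- The rules all, lam, app, pair and proj, and the rule form for $1\le i\le n$.
- (top) For $n<i<m$: from $\Gamma\vdash^*A:s_i$ and $\Gamma,x{:}A\vdash^*B:s_i$, infer $\Gamma\vdash^*Qx{:}A.B:s_{i+1}$.
- (sub) From $\Gamma\vdash^*M:A$ and $A\preceq_\Gamma B$, infer $\Gamma\vdash^*M:B$.

Every derivation ends with a rule for the outermost former of its subject, followed by uses of sub. We call this fact *generation*. In particular, a derivation typing $Qx{:}A.B$ has subderivations assigning sorts to $A$ and $B$.

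Call $\rho\models\Gamma$ *genuine* if $\rho(x)\in([\![A]\!]\rho)^+$ for all $x{:}A$ in $\Gamma$. Write $\delta\Vdash_j\rho$ if $\delta(x)\Vdash_j\rho(x):[\![A]\!]\rho$ for all these declarations. Since contexts are finite, such a $\delta$ exists for every $\rho\models\Gamma$ and every $j$.

**Proposition 7 (soundness).** Let $\Gamma\vdash^*M:C$ and $\rho\models\Gamma$.

(i) $[\![M]\!]\rho\in|[\![C]\!]\rho|$.

(ii) If $\delta\Vdash_j\rho$, then $\|M\|\delta\Vdash_j[\![M]\!]\rho:[\![C]\!]\rho$.

(iii) If $\rho$ is genuine, then $[\![M]\!]\rho\in([\![C]\!]\rho)^+$.

Moreover, in the conclusions of lam and pair, intersecting with $W$ does not change the value.

*Proof.* Induct on the height of the derivation. Variables are immediate. Sorts use Lemma 4(a), and sub uses Lemma 6(a). The rules app and proj follow from the definitions and (4).

In the other cases, write $T=[\![A]\!]\rho$ and $F(a)=[\![B]\!]\rho[x{:=}a]$.

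*The rules all, top and form.* By induction, $T$ and every $F(a)$ are types in the universes named by the premises. Part (iii) will follow from (i), since all elements of a universe are genuine. Given $\delta\Vdash_j\rho$, put
$$d=\|A\|\delta,\qquad e=\|B\|\delta[x{:=}\emptyset].$$
Then $d$ realizes $T$ in a universe. Since $\emptyset\Vdash_j o_T:T$, the set $e$ realizes $F(o_T)$ in a universe. Hence $d$ and $e$ are bounded, and so is $\|Qx{:}A.B\|\delta$. Lemma 4(b) now settles all, and Lemma 4(c) settles top.

For form at $s_i$, take any $\delta\Vdash_i\rho$. The type $T$ is $i$-small, so
$$\delta[x{:=}\emptyset]\Vdash_i\rho[x{:=}a]\qquad\text{for every }a\in|T|.$$
By induction, **the single set $e$ realizes every $F(a)$ in $\mathbf U_i$ at level $i$.**

Any upper bound of $\|Qx{:}A.B\|\delta$ has the form $k+3$, where $k$ bounds $d\cup e$. For such a $k$, the carriers of $T$ and of all $F(a)$ are included in $L_{i,k}$. By Lemma 4(c), $Q(T,F)$ is a type with carrier included in $L_{i,k+3}$, and it is $j$-small for all $j\ge i$.

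This proves (i), and (ii) at level $i$. At the other levels, (ii) needs only the boundedness shown above.

*The rule lam.* By generation and induction, $T$ and all $F(a)$ belong to $U_m$. Put $g(a)=[\![M]\!]\rho[x{:=}a]$, which lies in $|F(a)|$ by induction. By Lemma 4(c), the set $f=\mathrm{lam}(g)$ is not truncated. So $f\in W$ and $f@a=g(a)$.

If $\delta\Vdash_j\rho$ and $e\Vdash_j a:T$, then continuity and induction give
$$\|\lambda x{:}A.M\|\delta\cdot e=\|M\|\delta[x{:=}e]\ \Vdash_j\ g(a):F(a).$$
So $f$ is tracked at every level, which proves (i) and (ii). If $\rho$ and $a$ are genuine, so is $g(a)$, which proves (iii).

*The rule pair.* As for lam, Lemma 4(c) shows that the pair is not truncated. The three claims hold componentwise, by (4). ∎

Weakening holds for $\vdash^*$, by induction and Lemma 6(b). Substitution also holds. Indeed, suppose $\Delta\vdash^*\theta x:A\theta$ for every $x{:}A$ in $\Gamma$. Then $\theta$ is valid by Proposition 7, and induction shows that $\Gamma\vdash^*M:C$ implies $\Delta\vdash^*M\theta:C\theta$.

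We use two consequences. A final declaration $x{:}A$ may be replaced by $x{:}A'$ when $A\simeq_\Gamma A'$. Also, by Lemma 5(b),
$$\Gamma\vdash^*N:A\ \text{ and }\ N\Rightarrow_\Gamma N'\quad\Longrightarrow\quad B[N/x]\simeq_\Gamma B[N'/x].\tag{6}$$

**Lemma 8.** If $\Gamma\vdash^*M:C$ and $M\to M'$, then $M\Rightarrow_\Gamma M'$ and $\Gamma\vdash^*M':C$.

*Proof.* Induct on the derivation. The rule sub is immediate.

Suppose the step is inside a proper subterm. Apply the induction hypothesis to the corresponding premise; for the annotation of a $\lambda$, use the premise typing its $\Pi$-type. Compatibility gives $M\Rightarrow_\Gamma M'$. Then reapply the typing rule, adjusting the other premises and the conclusion by replacement of a declaration, (6) and sub.

Suppose the step contracts $(\lambda x{:}A'.P)N$, with premises $\lambda x{:}A'.P:\Pi x{:}A.B$ and $N:A$. Generation gives an instance of lam with
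$$\Gamma,x{:}A'\vdash^*P:B',\qquad\Pi x{:}A'.B'\preceq_\Gamma\Pi x{:}A.B.$$
By Lemma 6(c), $A'\simeq_\Gamma A$ and $B'\preceq_{\Gamma,x:A'}B$. Thus $\Gamma\vdash^*N:A'$. By Proposition 7, the argument lies in the domain and the abstraction is not truncated. So the redex is safe. Substitution gives $\Gamma\vdash^*P[N/x]:B'[N/x]$, and $B'[N/x]\preceq_\Gamma B[N/x]$.

Suppose the step contracts $\pi_i\langle M_1,M_2\rangle$, where the pair has type $\Sigma x{:}A.B$. Generation and Lemma 6(c) give an instance of pair with
$$M_1:A',\qquad M_2:B'[M_1/x],\qquad A'\preceq_\Gamma A,\qquad B'\preceq_{\Gamma,x:A'}B.$$
The pair is not truncated, so both projection redexes are safe. We get $M_1:A$ and $M_2:B[M_1/x]$. By (6), the latter type is equivalent to $B[\pi_1\langle M_1,M_2\rangle/x]$. ∎

**Proposition 9.** Suppose $\Gamma\vdash M:A$ has an $\mathrm{ECC}_n$-derivation of height $h\le K$, where axioms have height 1.

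- If $A=s_{n+1}$, then $\Gamma\vdash^*M:s_{n+h}$.
- Otherwise $\Gamma\vdash^*M:A$, and $A$ is typable in $\Gamma$ under $\vdash^*$.

*Proof.* An induction on derivations shows that $s_{n+1}$ never occurs in a context or a subject, and occurs in a type only as the whole type. It cannot be the type in the first premise of cum. Otherwise, by (2), the subject $B$ of the second premise would reduce to $s_{n+1}$, and so would contain it.

Thus a premise has type $s_{n+1}$ only in weak, or where the rule asks for a sort. Now induct on the derivation.

The rule form at $s_{n+1}$ becomes top, after raising both premises to $s_{n+h-1}$. The rules lift and weak follow from sub and weakening. Every other rule except cum has a direct counterpart.

The type in a conclusion is typable for one of these reasons: it is a sort $s_i$ with $i\le n$; it is the subject of a premise; or it comes from a typable term by weakening. In app and proj, apply generation to the typable term $Qx{:}A.B$ and then substitute.

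In cum, both $A$ and $B$ are typable by induction. Choose $A',B'$ as in (2). Lemma 8 gives $A\simeq_\Gamma A'$ and $B\simeq_\Gamma B'$. Since $A'\sqsubseteq B'$ implies $A'\preceq_\Gamma B'$, the rule sub applies. ∎

**Proposition 10.** If $\mathrm{ECC}_n$ proves $\varphi^\circ$, possibly from propositional extensionality and proof irrelevance, then $H_n\vdash\varphi$. The same holds with EM added on both sides.

*Proof.* Externally, choose $K$ to bound the heights of the given derivation and of derivations of $\varphi^\circ:\mathsf{Prop}$, the typings of the arithmetical operations and extra axioms, and the Peano axioms. Then argue in $H_n$.

Call a proposition $P$ *true* at $\rho$ if $\emptyset\in([\![P]\!]\rho)^+$. By Lemma 4(b), implication has its usual meaning, and universal quantifiers range over genuine elements. Quantifiers over $\mathsf{Prop}$ range over all truth values. Hence the defined connectives and $\exists$ also have their usual meanings.

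Let $T\in U_m$ and $Y\subseteq|T|$. The predicate
$$\mathrm{lam}\big(a\mapsto\mathrm{prop}(\{\emptyset:a\in Y\})\big)$$
is tracked by $\emptyset$ at every level and is a genuine element of $\Pi(T,a\mapsto\mathbf U_0)$. So every subset is represented by a genuine predicate. In particular, Leibniz equality of genuine elements is actual equality.

It follows that propositional extensionality and proof irrelevance are true. EM is true if we work in $H_n+\mathrm{EM}$. Assigning $\emptyset$ to these assumptions gives a genuine assignment. By Propositions 9 and 7, $\varphi^\circ$ is true.

Since all subsets are represented, the genuine elements satisfying $\mathsf{nat}$ are exactly the finite iterates of the value of $S$ on the value of $0$. The Peano axioms are true by soundness. So this structure is isomorphic to $(\omega,0,S,+,\cdot)$, and $\varphi$ holds. ∎

## 6. The lower bound

This section follows Miquel's interpretation of sets as pointed graphs [10, 11].

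**Proposition 11.** If $H_n\vdash\varphi$, then $F_n$ proves $\varphi^\circ$. The same holds with EM added on both sides.

*Proof.* Work in $F_n$. A *graph of sort $s_i$*, for $1\le i\le n+1$, is a triple $G=(X,E,a)$ with $X:s_i$, $E:X\to X\to\mathsf{Prop}$ and $a:X$. The components are handled separately, so no $\Sigma$-types are needed. Statements about graphs of the top sort are schematic in $X$.

Read $E\,a'\,a$ as "$a'$ is a child of $a$". For graphs of any two sorts, define:

- $G\approx H$ if some bisimulation relates their roots;
- $G\mathrel\varepsilon H$ if $G$ is bisimilar to $H$ rerooted at a child of its root;
- $G\subseteq H$ if each child of the root of $G$ gives an $\varepsilon$-element of $H$.

Bisimilarity is an equivalence, is itself a bisimulation, and is respected by $\varepsilon$. If $G\subseteq H\subseteq G$, then adding the pair of roots to bisimilarity gives a bisimulation. Thus extensionality holds.

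*Subsets and power sets.* For types $X,Y$, the type $(X\to\mathsf{Prop})\to(Y\to\mathsf{Prop})\to\mathsf{Prop}$ has elements
$$\mathrm{inl}\,x=\lambda pq.\,px,\qquad\mathrm{inr}\,y=\lambda pq.\,qy,\qquad *=\lambda pq.\,\bot.$$
The two maps are injective for Leibniz equality. Their images are disjoint and omit $*$.

Given $G=(X,E,a)$, take $Y=X\to\mathsf{Prop}$. The resulting type has the same sort as $X$. Copy $E$ along inl. Give $\mathrm{inr}\,p$ the children $\mathrm{inl}\,x$ with $px$. Give $*$ the children $\mathrm{inr}\,p$ such that $p$ holds only of children of $a$.

The node $\mathrm{inr}\,p$ represents the set of the nodes satisfying $p$. This gives Separation for every $\approx$-invariant predicate. The node $*$ gives a graph $\mathcal PG$ such that, for $H$ of any sort,
$$H\mathrel\varepsilon\mathcal PG\iff H\subseteq G.$$
For the implication from right to left, let $px$ be $E\,x\,a\wedge(X,E,x)\mathrel\varepsilon H$, and use extensionality.

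*Universes.* For $1\le i\le n$, put
$$Y_i=\big(\Pi X{:}s_i.\,(X\to X\to\mathsf{Prop})\to X\to\mathsf{Prop}\big)\to\mathsf{Prop}.$$
This type has sort $s_{i+1}$. For $G=(X,E,a)$ of sort $s_i$, let $\iota G=\lambda P.\,P\,X\,E\,a$. If $\iota G=\iota G'$, then $G\approx G'$: apply both sides to the predicate "is bisimilar to $G$".

On $Y_i$, make $\iota(X,E,a')$ a child of $\iota(X,E,a)$ whenever $E\,a'\,a$. For fixed $(X,E)$, the relation
$$\exists G'\ \big(y=\iota G'\wedge G'\approx(X,E,x)\big)$$
between $y$ and $x$ is a bisimulation, by the preceding observation. So the node $\iota G$ is bisimilar to $G$.

Form the set of all nodes $\iota G$ as above. We obtain a graph $\mathcal U_i$ of sort $s_{i+1}$ whose elements, up to $\approx$, are exactly the graphs of sort $s_i$. It is transitive, contains the empty set and is closed under $\mathcal P$. Also $\mathcal U_i\mathrel\varepsilon\mathcal U_{i+1}$ for $i<n$.

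*The interpretation.* Suppose the given proof mentions no $v_l$ with $l>k$. Take as domain the children of the root of $\mathcal P^{k+1}\mathcal U_n$, with $\approx$ for equality and $\varepsilon$ for membership. This domain is transitive and closed under subsets. It contains representatives of $\mathcal U_i$ and of $\mathcal P^l\mathcal U_n$ for $l\le k$, which interpret $u_i$ and $v_l$. All axioms used in the proof hold, so $\varphi$ holds in the interpreted $\omega$.

That structure satisfies induction for all $\approx$-invariant predicates of $F_n$, because Separation does. Consider the least $\approx$-invariant relation between $\mathsf{nat}$ and this $\omega$ that relates the zeros and is closed under successors. Induction on both sides shows, as in Dedekind's theorem, that it is a bijection up to $\approx$ and preserves $+$ and $\cdot$. Hence $\varphi^\circ$ holds.

With EM, the same construction interprets classical logic. ∎

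## 7. Proofs of the main results

*Proof of Theorem 1.* Parts 1–3 follow from Propositions 10 and 11 and the inclusions $F_n\subseteq\mathrm{CC}_n\subseteq\mathrm{ECC}_n$.

For part 4, it remains to remove EM from a proof of contradiction. Proposition 11 turns a contradiction in $H_n+\mathrm{EM}$ into a natural deduction of $\bot$ in $F_n+\mathrm{EM}$ whose terms and formulas contain no proofs. We apply a negative translation, as in [7].

Throughout terms and formulas, replace $P\to P'$ between propositions by $P\to\neg\neg P'$, and replace $\forall x{:}A.P$ by $\forall x{:}A.\neg\neg P$. This translation $P\mapsto P^\dagger$ preserves the typing of terms and commutes with substitution and reduction. By induction, a deduction of $P$ from hypotheses $P_l$ yields a deduction of $\neg\neg P^\dagger$ from the $P_l^\dagger$.

The formula $\bot^\dagger=\forall p.\neg\neg p$ is equivalent to $\bot$. Consequently the translation of $\forall p.\,\neg\neg p\to p$ is intuitionistically provable. So $F_n$ proves $\bot$.

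All these proof transformations are primitive recursive, uniformly in $n$, and PRA verifies them. In particular, the upper bound instantiates the fixed argument of Sections 3–5 at the numerals $n,K$ and at the code of the given derivation. ∎

*Proof of Corollary 2.*

1. $\mathrm{IZ}^{<\omega}$ interprets every finite part of every $H_n$, using a chain of Zermelo universes for the $u_i$. Conversely, in $H_{n+2}$ the set $V_{\omega(n+2)}$ satisfies intuitionistic Zermelo set theory and contains the chain $V_{\omega2}\in\dots\in V_{\omega(n+1)}$ of $n$ Zermelo universes. Both interpretations preserve $\omega$ and also work classically. Every proof uses only finitely many universes, so Theorem 1 applies.

2. $H_{n+1}$ proves that $V_{\omega(n+1)}$ is a model of $H_n$, with $u_i=V_{\omega i}$ and $v_k=V_{\omega n+k}$. So it proves $\mathrm{Con}(H_n)$. By Theorem 1(4), it proves $\mathrm{Con}(\mathrm{ECC}_n+\mathrm{EM})$. By Theorem 1(1), so does $F_{n+1}$.

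3. The hierarchy $(V_\alpha)_{\alpha<\omega^2}$ supplies these models for all $n$ at once. Apply Theorem 1(4), whose proof is uniform in $n$. ∎

By part 1 of the corollary and Gödel's second incompleteness theorem, $\mathrm Z^{<\omega}$, if consistent, does not prove $\mathrm{Con}(\mathrm{ECC})$. Since it proves the existence of each $V_{\omega n}$, the ordinal $\omega^2$ in part 3 cannot be lowered.

## References

1. P. Aczel. On relating type theories and set theories. *TYPES 1998*, LNCS 1657.
2. R. Adams. Pure type systems with judgemental equality. *J. Funct. Programming* 16, 2006.
3. B. van den Berg and D. Otten. Conservativity of type theory over higher-order arithmetic. *CSL 2024*; arXiv:2308.15288.
4. L. Bresolin and M. Mamino. Reflections on trusting Lean. arXiv:2610.30433, 2026.
5. M. Carneiro. CIC + EM ⊢ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice. arXiv:2609.23143, 2026.
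6. T. Coquand. An analysis of Girard's paradox. *LICS 1986*.
7. T. Coquand and H. Herbelin. A-translation and looping combinators in pure type systems. *J. Funct. Programming* 4, 1994.
8. G. Lee and B. Werner. Proof-irrelevant model of CC with predicative induction and judgmental equality. *Log. Methods Comput. Sci.* 7(4:05), 2011.
9. Z. Luo. *Computation and Reasoning*. Oxford University Press, 1994.
10. A. Miquel. *Le calcul des constructions implicite: syntaxe et sémantique*. PhD thesis, Université Paris 7, 2001.
11. A. Miquel. λZ: Zermelo's set theory as a PTS with 4 sorts. *TYPES 2004*, LNCS 3839.
12. A. Miquel and B. Werner. The not so simple proof-irrelevant model of CC. *TYPES 2002*, LNCS 2646.
13. M. Rathjen. Constructive Zermelo–Fraenkel set theory, power set, and the calculus of constructions. In *Epistemology versus Ontology*, Springer, 2012, 313–349.
14. C. Rothgang, F. Rabe and C. Benzmüller. Theorem proving in dependently-typed higher-order logic. *CADE 2023*; extended preprint, arXiv, May 2023.
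15. D. Scott. Data types as lattices. *SIAM J. Comput.* 5, 1976.
16. V. Siles and H. Herbelin. Pure type system conversion is always typable. *J. Funct. Programming* 22, 2012.
17. A. S. Troelstra (ed.). *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, with an appendix by W. A. Howard. LNM 344, 1973.
18. B. Werner. Sets in types, types in sets. *TACS 1997*, LNCS 1281.
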